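# Which First-Order Safety Games Can Be Solved

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a first-order (FO) safety game, two players supply input predicates to a transition system whose states are FO structures. Seidl, Müller and Finkbeiner proved safety of monadic games undecidable in three cases and decidable in three others. We settle the cases in between and determine the exact complexity of all of them. We do the same for the synthesis problem, which asks for an FO definable winning strategy. Each case is complete for EXPSPACE, 2EXPTIME, $\Pi^0_1$ or $\Sigma^0_2$. In particular, synthesis is 2EXPTIME-complete for monadic games without equality, although their safety is undecidable. Two unary state predicates suffice for all undecidable cases, whereas both problems are decidable with one. For games with quantifier-free updates and universal assertions, we also go beyond monadic predicates and determine exactly the arities for which the two problems are decidable.

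## 1 Introduction

Can an algorithm tell whether some controller keeps an arbitrary number of processes safe? Can it tell whether such a controller can be written down as a formula? Seidl, Müller and Finkbeiner [13] introduced FO safety games to study questions of this kind. A reachability player $\mathcal A$ chooses the initial structure, the control flow and some of the input predicates. A safety player $\mathcal B$ chooses the other inputs and has to maintain an assertion.

**Example 1.** An arbiter alternates between the updates

$$\mathit{Req}(y):=A(y)\qquad\text{and}\qquad \mathit{Grant}(y):=\mathit{Req}(y)\wedge B(y),$$

where $\mathcal A$ chooses $A$ and $\mathcal B$ chooses $B$. After the second update we assert

$$\big((\exists x.\mathit{Req}(x))\to\exists x.\mathit{Grant}(x)\big)\ \wedge\ \forall x,x'.\big(\mathit{Grant}(x)\wedge \mathit{Grant}(x')\to x=x'\big).$$

Player $\mathcal B$ wins by selecting one requester. No FO formula for $B$ wins, since it cannot tell two requesters apart. ∎

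**Example 2.** Add a static predicate $G$ that divides the processes into two groups, and replace $x=x'$ by $G(x)\leftrightarrow G(x')$. Now the definition $B(y):=\big(G(y)\leftrightarrow\exists x.(\mathit{Req}(x)\wedge G(x))\big)$ wins. ∎

Both games are *monadic*: all predicates have arity at most one. By [13, Theorem 4], safety of monadic games is undecidable if both players have inputs, or if one has inputs and the updates compare variables. By [13, Theorems 5–7], it is decidable if there are no inputs. It is also decidable if only one player has inputs, neither the updates nor the initial condition compare variables, and the assertion does so with a suitable polarity only.

These results leave open the other assertions, general initial conditions, and players whose inputs are Boolean. They give no complexity bounds. They also do not tell us when the existence of an FO definable winning strategy can be decided, and Example 1 shows that this is a different problem.

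Our main result, Theorem 1, answers all these questions. It removes the restriction on initial conditions throughout, and the restriction on assertions when only $\mathcal A$ has inputs. It shows that the restriction on assertions is necessary when only $\mathcal B$ has inputs. It also gives a complete synthesis algorithm for a class of two-player games that contains both examples. Theorem 2 finds the exact number of unary predicates at which undecidability begins. Theorem 3 classifies games of arbitrary arity with quantifier-free updates and universal assertions.

Section 2 recalls the model, and Section 3 states the monadic classification. Sections 4 and 5 develop the algorithms. Section 6 treats arbitrary arities, and Section 7 discusses related work. The reductions and the proof of Theorem 2 are in the appendices.

## 2 First-Order Safety Games

A game $\mathcal T$ has finitely many state predicates and constants, and a finite control-flow graph $(V,E,v_0)$. It comes with an FO sentence $\mathsf{Init}$ and an FO sentence $I[v]$ for each $v\in V$, the *assertion*. A *state* is a non-empty structure, finite or infinite, for the state predicates and constants. Nullary state predicates are called *flags*.

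Each edge $e=(v,\theta,v')$ belongs to one player and has its own input predicates. Edges without inputs belong to $\mathcal A$. The *substitution* $\theta$ gives for each state predicate $R$ an FO formula $R\theta$ over the state predicates, the constants and the inputs of $e$. Predicates that we do not mention keep their values. We allow several inputs per edge, but the lower bounds of Theorem 1 use at most one, as in [13].

Player $\mathcal A$ starts at $v_0$ with a model of $\mathsf{Init}$. In each step $\mathcal A$ selects an outgoing edge, its owner interprets its inputs, and every $R$ simultaneously receives the value of $R\theta$. Player $\mathcal B$ wins if each visited *position* $(v,s)$ satisfies $s\models I[v]$. The game is *safe* if $\mathcal B$ has a winning strategy.

An *FO strategy* $\sigma$ defines each input of $\mathcal B$ by an FO formula over the current state, with equality allowed. Substituting these formulas yields a game $\mathcal T\sigma$ in which $\mathcal B$ has no inputs. We call $\mathcal T$ *FO-winnable* if some $\mathcal T\sigma$ is safe.

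A set $Z$ of positions is *inductive* if every $(v,s)\in Z$ satisfies $I[v]$, has all its successors along $\mathcal A$-edges in $Z$, and has some successor in $Z$ along each outgoing $\mathcal B$-edge. The winning region $W$ of $\mathcal B$ is the largest inductive set. It is approximated in [13] by the iteration

$$\Psi^{(0)}[v]=I[v],\qquad \Psi^{(h+1)}[v]=\Psi^{(h)}[v]\wedge\bigwedge_{e=(v,\theta,v')}Q_e.\big(\Psi^{(h)}[v']\theta\big). \tag{1}$$

Here $Q_e$ quantifies the inputs of $e$, universally for $\mathcal A$ and existentially for $\mathcal B$. Let $W_h$ be the set of positions that satisfy $\Psi^{(h)}$. By induction $W\subseteq W_h$ for all $h$. Hence $W=\bigcap_hW_h$ whenever this intersection is inductive.

## 3 Monadic FO Safety Games

Consider formulas in negation normal form. A literal $x=y$ or $x\neq y$ is *proper* if $x$ and $y$ are distinct variables. A formula or substitution without proper literals is *plain*. Comparisons with constants are always permitted.

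**Theorem 1.** *For monadic games, safety and FO-winnability are complete for the classes in the table. An entry $X\,/\,Y$ gives $X$ for safety and $Y$ for FO-winnability, and a single entry applies to both. The first four result columns concern plain substitutions and list the proper literals allowed in $I$. The last column holds for each of these four kinds of assertion.*

| inputs of $\mathcal A$ | inputs of $\mathcal B$ | none | $=$ | $\neq$ | $=$ and $\neq$ | arbitrary substitutions |
|---|---|---|---|---|---|---|
| nullary | none | EXPSPACE | EXPSPACE | EXPSPACE | EXPSPACE | EXPSPACE |
| nullary | nullary | 2EXP | 2EXP | 2EXP | 2EXP | 2EXP |
| nullary | unary | 2EXP | $\Pi^0_1$ / 2EXP | 2EXP | $\Pi^0_1$ / 2EXP | $\Pi^0_1$ / 2EXP |
| unary | none | EXPSPACE | EXPSPACE | EXPSPACE | EXPSPACE | $\Pi^0_1$ |
| unary | nullary | 2EXP | 2EXP | $\Pi^0_1$ / $\Sigma^0_2$ | $\Pi^0_1$ / $\Sigma^0_2$ | $\Pi^0_1$ / $\Sigma^0_2$ |
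| unary | unary | $\Pi^0_1$ / 2EXP | $\Pi^0_1$ / 2EXP | $\Pi^0_1$ / $\Sigma^0_2$ | $\Pi^0_1$ / $\Sigma^0_2$ | $\Pi^0_1$ / $\Sigma^0_2$ |

*Arities are upper bounds, and 2EXP stands for 2EXPTIME. The initial condition is arbitrary. No entry changes if it is required to be plain, or if $\mathcal A$ has no inputs in the first three rows. Wherever FO-winnability is decidable, a winning FO strategy can be constructed if one exists.*

The decidable cases of [13] lie in row 1, in the columns "none" and "$\neq$" of row 3, and in the columns "none" and "$=$" of row 4.

**Theorem 2.** *The undecidable entries of Theorem 1 already hold for two unary state predicates. For monadic games with at most one unary state predicate, safety and FO-winnability are decidable without further restrictions.*

The number of flags is unrestricted here. Sections 4 and 5 prove the upper bounds of Theorem 1. Appendix A proves the lower bounds, and with them the first half of Theorem 2. For the second half, Appendix B interprets the game in weak monadic second-order arithmetic.

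## 4 Counting in Monadic Games

Fix a monadic game with $n$ unary state predicates. Let $q$ be one more than the largest quantifier rank in the game, and put $K=q2^n$.

An element is *named* if it is the value of a constant, and *anonymous* otherwise. Its *colour* is the set of unary predicates that it satisfies. The anonymous elements of one colour form a *cell*. The *head* of a state lists the truth values of all atoms without variables.

The *profile* $p$ of a state consists of its head and the sizes of its cells, counted in $\mathbb N\cup\{\infty\}$. The *truncation* $p|_r$ replaces each count by its minimum with $r$. We use the following classical facts [2, 5].

**Fact 1.** *Over a monadic signature, the following hold.*

1. *Let $\varphi$ have quantifier rank below $r$ and at most one free variable. Its truth at an element $a$ depends only on $p|_r$ and on a constant naming $a$ or, for anonymous $a$, on its colour. Each value of $p|_r$ is definable by an FO sentence.*
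2. *Second-order quantifiers over nullary and unary predicates can be eliminated effectively.*

In particular, validity is decidable, and satisfiable sentences have finite models.

A *split* of $p$ for an edge $e$ is the profile $m$ of an expansion, by the inputs of $e$, of a state with profile $p$. It divides each cell into *parts* according to the values of the unary inputs. Every split of $p$ can be realized in every state with profile $p$.

By Fact 1, the substitution gives all elements of a part the same new colour. This colour and the new head depend only on $m|_q$. The successor profile $e(m)$ arises by adding up the parts that receive the same colour. We may therefore play the game on profiles.

A split is *generous* if each part of an infinite cell is empty or infinite. A *uniform choice* fixes the nullary inputs, the unary inputs on each named element, and one value of the unary inputs for each cell. It determines a generous split. If all inputs of an edge are nullary, then all its splits come from uniform choices.

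Write $p\sqsubseteq p'$ if $p|_1=p'|_1$ and no count of $p$ exceeds the corresponding count of $p'$. We use the same order on splits.

**Lemma 1.** *Let $p\sqsubseteq p'$.*

1. *A sentence that is universal or has no proper disequality is downward closed: if it holds in $p'$, it holds in $p$. A sentence with no proper equality is upward closed.*
2. *Let $e$ have a plain substitution. Then the new head and the new colours of the parts of a split $m$ depend only on $m|_1$. For each split $m$ of $p$, there is a generous split $m'$ of $p'$ with $e(m)\sqsubseteq e(m')$. If $m$ comes from a uniform choice, then $m'$ can be taken from the same choice.*

*Proof.* Realize $p,p'$ by countable states $s,s'$. Then $s$ embeds into $s'$, which settles the universal sentences.

There is also a colour-preserving surjection from $s'$ to $s$ that respects the constants and maps anonymous elements to anonymous elements. It preserves all literals except proper disequalities, and reflects all literals except proper equalities. By surjectivity, both properties extend inductively to formulas built from such literals. This proves (1).

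The same argument, applied to $m|_1\sqsubseteq m$, proves the first claim of (2). Hence $m\sqsubseteq m'$ implies $e(m)\sqsubseteq e(m')$. To obtain $m'$ from $m$, make all non-empty parts infinite where the cell of $p'$ is infinite. In the other cells, add the surplus of $p'$ over $p$ to one non-empty part. ∎

**Lemma 2.** *The FO strategies are exactly the strategies that, for some $r$, make a uniform choice depending only on the edge and on $p|_r$.*

*Proof.* Both directions follow from Fact 1(1), since a uniform choice has a quantifier-free definition. ∎

**Lemma 3.** *In a monadic game, $W=\bigcap_hW_h$. Hence safety is in $\Pi^0_1$, FO-winnability is in $\Sigma^0_2$, and an unsafe game is unsafe on a finite universe.*

*Proof.* We show that the intersection is inductive. Only $\mathcal B$-edges $e=(v,\theta,v')$ need an argument. Let $(v,p)$ lie in every $W_h$, and choose splits $m_j$ of $p$ with $(v',e(m_j))\in W_j$.

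Pass to a subsequence on which the head is constant and each count is constant or strictly increasing. Its limit $m$ is a split of $p$. For each $r$ we have $m|_r=m_j|_r$ for all large $j$ in the subsequence. By Fact 1, the truth of $\Psi^{(h)}[v']\theta$ depends on some truncation only. Thus $(v',e(m))\in W_h$ for every $h$.

So the game is safe iff all the sentences $\mathsf{Init}\to\Psi^{(h)}[v_0]$ are valid. Validity of each is decidable, and an invalid one has a finite countermodel. FO-winnability adds one existential quantifier over $\sigma$. ∎

*Remark.* Theorem 2 of [13] states this characterization of safety for all games, but over infinite universes it needs a hypothesis. Let $\mathsf{Init}$ describe a linear order without maximum, and let $\mathcal B$ pick an element and then descend forever. Then $\mathsf{Init}$ implies every $\Psi^{(h)}[v_0]$, yet $\mathcal B$ loses on $(\mathbb N,<)$. Similarly, the assertion of Example 1 is inductive, but the FO strategy promised by [13, Theorem 8(2)] does not exist. We use neither statement.

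## 5 Deciding Safety and Constructing FO Strategies

A profile or split whose finite counts are at most $2K$ can be stored in exponential space. Formulas can be evaluated on it in exponential time, by using a structure with the truncated counts. A game restricted to such profiles and splits therefore has doubly exponential size and can be solved in 2EXPTIME. If $\mathcal B$ has no inputs, it is a reachability problem, which lies in EXPSPACE by Savitch's theorem. Each of the next four lemmas reduces to such a game.

**Lemma 4.** *If all inputs of $\mathcal A$ are nullary, FO-winnability is in 2EXPTIME. If all inputs of $\mathcal B$ are nullary too, it coincides with safety. If $\mathcal B$ has no inputs, it is in EXPSPACE.*

*Proof.* Restrict $\mathcal B$ to uniform choices. Now all moves are uniform, so $p|_q$ and the choice determine the $q$-truncation of the successor. The restricted game is thus equivalent to a finite game on $q$-truncations.

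By Lemma 2, a winning FO strategy wins the restricted game, and a positional winning strategy of the finite game is an FO strategy. For nullary inputs, the restriction removes no move. ∎

The next lemma allows unary inputs for both players.

**Lemma 5.** *If the substitutions are plain and all $I[v]$ are downward closed, FO-winnability is in 2EXPTIME. If all inputs of $\mathcal B$ are nullary, it coincides with safety.*

*Proof.* Call a profile *tame* if its finite counts sum to at most $K$. A generous split of a tame profile leads to a tame profile. Let $H$ be the finite game on tame profiles in which $\mathcal A$ uses generous splits and $\mathcal B$ uses uniform choices. Its initial profiles are the tame profiles that satisfy $\mathsf{Init}$.

A winning FO strategy wins $H$, by Lemma 2. If the inputs of $\mathcal B$ are nullary, then safety already implies that $\mathcal B$ wins $H$. It remains to turn a win in $H$ into a winning FO strategy for $\mathcal T$.

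Fix a positional strategy that wins from the whole winning region $Z$ of $H$, and an enumeration of $Z$. Call $(v,p)$ *covered* if $p\sqsubseteq p'$ for some $(v,p')\in Z$. At a covered position, let $\mathcal B$ take the first such $p'$ and make the uniform choice prescribed there. Elsewhere all inputs are set to false. For tame $p'$, the condition $p\sqsubseteq p'$ depends only on $p|_{K+1}$. So this is an FO strategy.

Every initial position is covered: raising all counts that are at least $q$ to $\infty$ gives a tame profile that still satisfies $\mathsf{Init}$. By Lemma 1(2), any move of $\mathcal A$ at $p$ is matched by a generous move at $p'$, and the move of $\mathcal B$ is matched by the prescribed move at $p'$. Hence all positions reached are covered. They satisfy the assertion because it is downward closed. ∎

**Lemma 6.** *If the substitutions are plain and $\mathcal B$ has no inputs, safety is in EXPSPACE for arbitrary $\mathsf{Init}$ and $I$.*

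*Proof.* Let a play with states $s_0,\dots,s_\ell$ end in a violation. In each cell of $s_0$ and of $s_\ell$, mark $q$ elements, or all elements if there are fewer. This marks at most $2K$ elements.

Replace every unmarked anonymous element by infinitely many copies, which have its colour and input values at all times. The $1$-truncations of all splits are unchanged, so by Lemma 1(2) the result obeys the substitutions. The $q$-truncations of the first and last state are unchanged too, since any of their cells with an unmarked element has $q$ marked ones.

We have obtained a play from $\mathsf{Init}$ to a violation in which all finite counts are at most $2K$. It suffices to search for such a play. ∎

**Lemma 7.** *If the substitutions are plain, all inputs of $\mathcal A$ are nullary, and all $I[v]$ are upward closed, safety is in 2EXPTIME.*

*Proof.* The upward closure of $W$ is inductive. Indeed, let $(v,p)\in W$ and $p\sqsubseteq p'$. The assertion holds at $p'$. A winning move of $\mathcal B$ at $p$ lifts to $p'$ by Lemma 1(2). A move of $\mathcal A$ at $p'$ is a uniform choice, and its result lies above the result of the same choice at $p$.

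Thus $W$ is upward closed. Each initial profile $p$ lies above the initial profile $p|_q$. So it suffices to solve the game on universes with at most $K$ anonymous elements. ∎

*Proof of the upper bounds in Theorem 1.* Lemma 3 covers the undecidable entries. Lemma 4 covers rows 1 and 2, and FO-winnability in row 3. Lemma 6 covers the decidable entries of row 4, where the two problems coincide. In view of Lemma 1(1), Lemma 7 covers the decidable safety entries of row 3, and Lemma 5 covers the decidable entries of rows 5 and 6. The proofs of Lemmas 4 and 5 construct the strategies. ∎

The conclusion of [13] asks about strategies that may mention only certain *admissible* predicates. The copying argument answers this for a class that includes all monadic games without equality.

**Corollary 1.** *Consider monadic games with plain substitutions, no proper disequality in $I$, and no proper equality in $\mathsf{Init}$. Given a set of admissible state predicates for each $\mathcal B$-edge, it is decidable whether some winning FO strategy uses admissible predicates only.*

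*Proof.* Let $s^\infty$ arise from $s$ by replacing each anonymous element with infinitely many copies. Given an admissible winning $\sigma$, let $\sigma'$ make in $s$ the uniform choice that $\sigma$ makes in $s^\infty$. This choice depends only on the $1$-truncation of the admissible reduct of $s$. So $\sigma'$ has a plain admissible definition.

Applying $s\mapsto s^\infty$ to a play of $\sigma'$ gives a play of $\sigma$, and by Lemma 1 this play starts in $\mathsf{Init}$ and retains any violation. Hence $\sigma'$ wins. There are finitely many plain strategies up to equivalence, and Lemma 6 checks each of them. ∎

## 6 Universal Games of Arbitrary Arity

With one binary predicate and unrestricted formulas, safety subsumes FO validity. Beyond the monadic case we therefore restrict the quantifiers. Call a game *universal* if its substitutions are quantifier-free, all $I[v]$ are universal sentences, and $\mathsf{Init}$ is an $\exists^*\forall^*$ sentence. Equality may occur everywhere. Satisfiability of $\exists^*\forall^*$ sentences over predicates and constants is decidable [5].

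**Theorem 3.** *For universal games, the following hold.*

1. *Suppose that all inputs of $\mathcal B$ are nullary, or that all state predicates have arity at most one. Then iteration (1) stabilizes, and safety and FO-winnability are decidable. All other arities may be arbitrary.*
2. *With state predicates of arity at most two and unary inputs for $\mathcal B$, both problems are undecidable, even if $\mathcal A$ has no inputs.*

The two parts cover every combination of arities. Part (2) is proved in Appendix C.

In part (1), even Boolean choices of $\mathcal B$ create disjunctions of universal sentences, so the number of variables in $\Psi^{(h)}$ grows with $h$. We prove termination by showing that every winning state satisfies a sentence all of whose models are winning.

Fix $k\geq1$ such that each $I[v]$ has at most $k$ quantifiers. The *type* of a $k$-tuple is the set of atoms, in $x_1,\dots,x_k$ and the constants, that it satisfies. A *pattern* in a state $s$ with universe $U$ is a pair $(\tau,\kappa)$ of a type and a partial map from $\{1,\dots,k\}$ to $U$. A tuple $\bar a$ *matches* it if $\bar a$ has type $\tau$ and $a_i=\kappa(i)$ for $i\in\operatorname{dom}\kappa$. The pattern is *free* if, for every finite $G\subseteq U$, some matching tuple has $a_i\notin G$ for all $i\notin\operatorname{dom}\kappa$.

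**Lemma 8.** *Every state has a finite set $\mathcal K$ of free patterns such that each $k$-tuple matches one of them.*

*Proof.* Start with all patterns $(\tau,\emptyset)$. In each round, take every pattern $(\tau,\kappa)$ that is not free, with a witness $G$, and replace it by the patterns $(\tau,\kappa\cup\{i\mapsto g\})$ for $i\notin\operatorname{dom}\kappa$ and $g\in G$. A tuple that matched the old pattern matches a new one. A non-free pattern with total $\kappa$ has no match and disappears. After $k+1$ rounds only free patterns remain. ∎

**Lemma 9.** *Let the game be universal, with nullary inputs for $\mathcal B$. Then each $\Psi^{(h)}[v]$ is effectively equivalent to a universal sentence, and $W=\bigcap_hW_h$. Moreover, for each $(v,s)\in W$ there is an FO sentence $\varphi_s$ true in $s$ such that $t\models\varphi_s$ implies $(v,t)\in W$.*

*Proof.* Universal sentences are closed under conjunction, disjunction and quantifier-free substitution. Quantifying the inputs of $\mathcal B$ gives a finite disjunction. For an input $A$ of $\mathcal A$ and quantifier-free $\varphi$, we have $\forall A\forall\bar x.\varphi\equiv\forall\bar x\forall A.\varphi$. The truth of $\forall A.\varphi$ can be computed from the finite substructure generated by $\bar x$, so it has a quantifier-free definition. This proves the first claim. The set $\bigcap_hW_h$ is inductive because $\mathcal B$ has finitely many moves at each edge and the $W_h$ decrease.

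Let $(v,s)\in W$, and take $\mathcal K$ from Lemma 8. Let $F$ be the finite set consisting of the named elements and all values of the maps $\kappa$ in $\mathcal K$. The sentence $\varphi_s$ says that there are distinct elements $z_f$, for $f\in F$, named by the same constants as in $s$, such that

$$\forall\bar x.\bigvee_{(\tau,\kappa)\in\mathcal K}\Big(\bar x\text{ has type }\tau\ \wedge\bigwedge_{i\in\operatorname{dom}\kappa}x_i=z_{\kappa(i)}\Big).$$

It holds in $s$. Let $t\models\varphi_s$, and identify the witnesses with $F$. If $t$ violated some universal sentence $\Psi^{(h)}[v]$, then so would a finite substructure containing $F$. That substructure again satisfies $\varphi_s$. We may thus assume that $t$ is finite.

Go through the $k$-tuples $\bar a$ of $t$. For each, pick a pattern $(\tau,\kappa)\in\mathcal K$ that it matches, and a tuple $\bar a^*$ of $s$ matching the same pattern. By freeness, we can make the entries of $\bar a^*$ outside $\operatorname{dom}\kappa$ avoid $F$ and all tuples chosen earlier.

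Since the types agree, $\bar a\mapsto\bar a^*$ extends to an isomorphism $\iota_{\bar a}$ of the generated substructures. The images of two different maps $\iota_{\bar a}$ meet only within $F$. Moreover, $\iota_{\bar a}^{-1}$ is the identity on those elements of $F$ where it is defined.

Player $\mathcal B$ now plays from $t$ by following a winning strategy in a shadow play from $s$. The shadow play uses the same edges. When $\mathcal A$ chooses an input relation on $t$, it is transported to $s$ along all the maps $\iota_{\bar a}$, and taken to be false on the remaining tuples. This is consistent: a tuple lying in two images consists of elements of $F$, and so has the same preimage under both maps. The Boolean answers of $\mathcal B$ are copied back from $s$ to $t$.

The substitutions are quantifier-free, so every $\iota_{\bar a}$ remains an isomorphism throughout the play. A violation of the assertion at $\bar a$ would therefore be a violation at $\bar a^*$ in the shadow play. Hence $(v,t)\in W$. ∎

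*Proof of Theorem 3(1).* First let the inputs of $\mathcal B$ be nullary. By Lemma 9, for each $v$ the set

$$\{\Psi^{(h)}[v]\mid h\geq0\}\ \cup\ \{\neg\varphi_s\mid (v,s)\in W\}$$

is an unsatisfiable set of FO sentences. By compactness, some $\Psi^{(h)}[v]$ implies a finite disjunction of sentences $\varphi_s$. All its models are then winning at $v$. Taking the largest such $h$ over all $v$ gives $W_h=W$.

Stabilization and the implication $\mathsf{Init}\to\Psi^{(h)}[v_0]$ can be checked by $\exists^*\forall^*$ satisfiability tests. If the game is safe, $\mathcal B$ wins by choosing at $(v,\theta,v')$ the first valuation that makes $\Psi^{(h)}[v']\theta$ true. This is an FO strategy.

Now let the state predicates have arity at most one. We first make the inputs monadic. An input $Z$ occurs only in atoms $Z(\pi)$, where $\pi$ is a tuple over the formal parameter $y$ and the constants. List all such tuples, beginning with those that do not contain $y$. For each tuple $\rho$, introduce an input $Z_\rho$, which is unary if $\rho$ contains $y$ and nullary otherwise. By a quantifier-free case distinction, replace $Z(\pi)$ with $Z_\rho$ or $Z_\rho(y)$, where $\rho$ is the first tuple that has the same value as $\pi$.

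A value of $Z$ is simulated by putting $Z_\rho:=Z(\rho)$. Conversely, the first-tuple rule defines $Z$ from the $Z_\rho$ on all tuples that contain at most one anonymous element, and no other tuples are read. Both translations are FO definable. So safety, FO-winnability and the sets $W_h$ are unchanged.

In the resulting monadic game, each $\Psi^{(h)}[v]$ is preserved under substructures. This follows by induction: restrict the inputs of $\mathcal B$ to the substructure, and extend those of $\mathcal A$ arbitrarily. For each head, the finite profiles satisfying $\Psi^{(h)}[v]$ thus form a decreasing chain of sets that are downward closed in the componentwise order. By Dickson's lemma the chain stabilizes.

By Fact 1, equivalence on finite states implies equivalence on all states, and the required implications are decidable. So safety is decidable. Finally, the substitutions contain at most one variable and are therefore plain. FO-winnability is decidable by Lemmas 1(1) and 5. ∎

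**Corollary 2.** *For universal games of any arity, it is decidable whether $\mathcal B$ can win by always playing relations with a quantifier-free definition in the current state. The choice of definition may depend on the whole play. If $\mathcal B$ can win in this way, a winning FO strategy can be computed.*

*Proof.* There are finitely many such definitions up to equivalence. Let $\mathcal B$ select among them with nullary inputs, and apply Theorem 3(1). ∎

## 7 Related Work

The model, iteration (1) and the first monadic classification are due to Seidl, Müller and Finkbeiner [13]. They represent counters by unary predicates. They credit Walukiewicz with the two-player case, in which one player checks that the other moves a single element. Variants 1, 2 and 5 in Appendix A.2 adapt their reductions to two predicates, while variants 3 and 4 give further undecidable classes.

For non-monadic games, Theorems 9 and 11 of [13] allow some quantifiers in substitutions, but start from a given invariant. Their Theorem 10 uses compactness to derive termination of (1) from the assumption that its limit is FO definable. Lemma 9 supplies the missing definability for our class. Müller and Seidl [11] later proved termination for classes of transition systems defined by guardedness, stratification and restricted negation. Those systems have no safety player.

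Schwentick, Vortmeier and Zeume [12] classify analysis problems for dynamic programs by arity and quantification. There, an input inserts or deletes one tuple, and there is no opponent.

Copying the behaviour of a process, as in Lemmas 1 and 6, is the copycat argument of parameterized verification. Eichler, Jacobs and Weil-Kennedy [8] give a general treatment for reachability. Games on unbounded populations, with other moves and objectives, are studied by Bertrand et al. [4] and Bérard et al. [3]. Termination through well-quasi-orders is a standard method, developed for games by Abdulla, Bouajjani and d'Orso [1]. Lemma 8 is a form of the sunflower argument of Erdős and Rado [9].

## 8 Conclusion

We have determined the complexity of safety and FO synthesis for monadic games, for every combination of input arities and uses of equality in Theorem 1. Neither problem is always the easier one: requiring an FO strategy makes some undecidable classes decidable, and raises others from $\Pi^0_1$ to $\Sigma^0_2$. We have also located the border of decidability in the number of unary predicates and, for universal games, in the arities. We have not determined the exact complexity of the decidable cases in Theorems 2 and 3. Synthesis with admissible predicates also remains open outside the class of Corollary 1.

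## A Proof of the Lower Bounds in Theorem 1

All games in this appendix have plain initial conditions, no constants, and at most one input per edge.

### A.1 EXPSPACE and 2EXPTIME

Alternating exponential space equals 2EXPTIME [7]. Take an alternating Turing machine and an input on which it uses at most $2^n$ tape positions, where $n$ is polynomial in the input length. We may assume that each configuration has two successors, possibly equal, and that halting configurations repeat.

Unary predicates $X_1,\dots,X_n$ give each element an address, and predicates $L_a$ give the letter stored there. Flags hold the control state and the bits $h_1,\dots,h_n$ of the scanned position. The initial condition fixes the flags and gives each element the initial letter at its address. For each $i$, it also says that every element has a companion whose address differs exactly in bit $i$. So all addresses occur. Put

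$$\mathit{Here}(y)=\bigwedge_i(X_i(y)\leftrightarrow h_i),\qquad \mathit{Read}_a=\exists x.\big(\mathit{Here}(x)\wedge L_a(x)\big).$$

One machine step is a plain substitution of polynomial size, built from these formulas, the flags and the atoms $L_a(y)$. Elements with equal addresses always carry equal letters.

The game has one node and two loops, each with a nullary input of $\mathcal B$. In existential control states the loop determines the successor, and in universal ones the input does. The assertion excludes the accepting state. The game is unsafe iff the machine accepts.

For a deterministic machine, a single loop without input suffices, which gives EXPSPACE-hardness. Both complexity classes are closed under complement. By Lemma 4, safety and FO-winnability coincide for these games. This proves hardness for all decidable entries.

### A.2 The Class $\Pi^0_1$

Non-halting of deterministic two-counter machines started at zero is $\Pi^0_1$-complete [10]. View such a machine as a graph whose edges increment a counter, decrement a positive counter, or test a counter for zero.

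Two unary predicates provide four colours: counters $C_1,C_2$, a reservoir $R$, and a transit colour $T$. We use these names also for the formulas that define the colours. There are flags $\mathit{ok}$ and $f$. Initially all elements have colour $R$, and only $\mathit{ok}$ is true. Once false, $\mathit{ok}$ will stay false, and all assertions will hold.

At the halting location we assert $\neg\mathit{ok}$. Unspecified assertions are true. A zero test becomes $\mathit{ok}:=\mathit{ok}\wedge\neg\exists x.C_i(x)$.

An increment or decrement has to move one element from a colour $X$ to a colour $Y$, where $\{X,Y\}=\{R,C_i\}$. We use three consecutive edges.

- **Select.** One player, the *mover*, supplies a unary input $Z$. The elements of colour $X$ in $Z$ receive colour $T$. If the mover is $\mathcal A$, we conjoin $\exists x.(X(x)\wedge Z(x))$ to $\mathit{ok}$. If the mover is $\mathcal B$, we conjoin $\exists x.X(x)$.
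- **Check.** This edge and the assertion at its target are given below.
- **Commit.** The elements of colour $T$ receive colour $Y$. In variant 3, we also conjoin $\neg f$ to $\mathit{ok}$.

Let $\mathit{Few}=\forall x,x'.(T(x)\wedge T(x')\to x=x')$ and $\mathit{One}=\mathit{Few}\wedge\exists x.T(x)$. In the table, $B$ is a unary and $b$ a nullary input of $\mathcal B$.

| variant | mover | check | assertion after the check |
|---|---|---|---|
| 1 | $\mathcal A$ | $\mathit{ok}:=\mathit{ok}\wedge\forall x,x'.(T(x)\wedge T(x')\wedge B(x)\to B(x'))$ | true |
| 2 | $\mathcal A$ | $\mathit{ok}:=\mathit{ok}\wedge\mathit{Few}$ | true |
| 3 | $\mathcal A$ | $f:=b$ | $(\mathit{ok}\wedge f)\to\neg\mathit{Few}$ |
| 4 | $\mathcal B$ | identity | $\mathit{ok}\to\mathit{One}$ |
| 5 | $\mathcal B$ | $f:=\mathit{One}$ | $\mathit{ok}\to f$ |

Suppose the machine halts. Player $\mathcal A$ picks an infinite universe, follows the run, and as mover selects one element of $X$. In variants 1 and 2 the checks succeed. In variant 3, $\mathcal B$ loses at once by setting $b$. In variants 4 and 5, $\mathcal B$ loses at once unless exactly one element is moved. So either $\mathcal B$ loses on the way, or the halting location is reached with $\mathit{ok}$ true.

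Suppose the machine does not halt. Player $\mathcal B$ plays as follows.

- In variant 1, separate two elements of $T$ whenever there are two.
- In variant 3, play $b:=\neg\mathit{Few}$.
- In variants 4 and 5, select one element of $X$ whenever there is one.

All assertions after checks then hold. While $\mathit{ok}$ is true, the play follows the run of the machine. Hence the game is safe.

Variant 1 covers row 6. Variant 2 covers the last column of rows 4 and 5, and variant 3 covers the other undecidable entries of row 5. Variants 4 and 5 cover those of row 3.

### A.3 The Class $\Sigma^0_2$

Finiteness of a recursively enumerable set, given by an index, is $\Sigma^0_2$-complete [14]. Take a deterministic register machine that enumerates the set, counts the distinct elements found, and visits a location $\ell$ once after each new element. Minsky's simulation [10] gives a two-counter machine whose first counter, at $\ell$, holds the product of prime powers that encodes the registers. The set is finite iff the values of this counter at $\ell$ are bounded.

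Simulate the machine by variant 2 or 3, omitting the halting assertion. Add a flag $g$, initially false, and the following branch at $\ell$.

1. Player $\mathcal A$ either decrements the first counter once or leaves it alone.
2. Player $\mathcal B$ sets $g$ through a nullary input.
3. A loop decrements the first counter and negates $g$. It is left by a zero test, after which we assert $\mathit{ok}\to g$.

Thus in step 2, $\mathcal B$ has to say whether the counter is even. If its values at $\ell$ are bounded, an FO sentence listing the even values up to the bound answers correctly. The choice $b:=\neg\mathit{Few}$ of variant 3 is FO as well. So the game is FO-winnable.

Now let the values be unbounded, and suppose that an FO strategy of quantifier rank below $r$ wins. Player $\mathcal A$ simulates the run faithfully on an infinite universe. In variant 3, a winning strategy never sets $b$ during such a play. So $\mathcal A$ reaches $\ell$ with a counter value $N>r$.

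The two options in step 1 give counter values $N$ and $N-1$. The resulting profiles have the same $r$-truncation, so the strategy gives the same answer in both. One answer is wrong, and $\mathcal A$ wins by counting down. This is a contradiction.

Hence the game is FO-winnable iff the set is finite. The two variants cover all $\Sigma^0_2$ entries. ∎

## B Proof of Theorem 2

The games in A.2 and A.3 have two unary state predicates, which proves the first claim.

Now let $P$ be the only unary state predicate. By Lemma 3, applied to $\mathcal T$ or to $\mathcal T\sigma$, only finite universes matter. The number $N$ of anonymous elements is constant during a play. A profile is given by a head and the number $i$ of anonymous elements in $P$.

Write $N=2M+\varepsilon$ with $\varepsilon\in\{0,1\}$. Encode $i$ by a number $d\leq M$ and a *side*, which says whether $i=d$ or $i=N-d$.

**Lemma 10.** *Fix $\varepsilon$, an edge, and the heads and sides before and after it. The relation "some move leads from $d$ to $d'$" is effectively FO definable in $(\mathbb N,<)$ with parameter $M$. The same holds for the move given by a fixed uniform choice, and for the truth of $\mathsf{Init}$ and of each $I[v]$.*

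*Proof.* Let $P'$ denote the new value of $P$, and let $i'$ count its anonymous elements. The existence of inputs that lead from the old state to the new one is a monadic second-order sentence in two copies of the state predicates. Let $t$ count the anonymous elements in $P\cap P'$. The four cells have sizes

$$t,\qquad i-t,\qquad i'-t,\qquad N-i-i'+t.$$

By Fact 1, the sentence amounts to a finite disjunction of conditions, each of which requires every size to be equal to, or at least, some non-negative constant.

Such a condition is a conjunction of lower and upper bounds on $t$. Each bound is an integer constant plus one of $0$, $i$, $i'$, $i+i'-N$. An integer $t$ exists iff no lower bound exceeds an upper bound. This leaves comparisons of constants with

$$i,\quad i',\quad N-i,\quad N-i',\quad i-i',\quad N-i-i'.$$

For fixed sides, each of these terms is, up to sign, one of

$$d,\quad d',\quad d-d',\quad M+(M-d)+\varepsilon,\quad M+(M-d')+\varepsilon,\quad (M-d)+(M-d')+\varepsilon.$$

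Comparing a difference of two variables with a constant is FO definable in $(\mathbb N,<)$. Comparing a sum of two non-negative differences with a constant reduces to this by a finite case distinction.

For a fixed uniform choice, substitute its definition for the inputs and argue in the same way. The sentences $\mathsf{Init}$ and $I[v]$ only compare $i$ and $N-i$ with constants. ∎

A set of positions for a given $N$ is now a fixed number of subsets of $\{0,\dots,M\}$, one for each node, head and side. Safety says that for all $M$ and $\varepsilon$ there is an inductive set that contains the initial positions. By Lemma 10, this is a sentence of the weak monadic second-order theory of $(\mathbb N,<)$, which is decidable [6].

We claim that the game is FO-winnable iff the following two conditions hold.

- **(a)** For every $N$, player $\mathcal B$ wins with uniform choices.
- **(b)** There are $k$ and a *table* that wins whenever $M\geq k$. A table gives a uniform choice for each $\mathcal B$-edge, head, side and $d<k$. For each $\mathcal B$-edge and head, it gives one further choice, which is used whenever $d\geq k$.

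If $M\geq k$, then $N-d\geq k$, so the data consulted by a table amount exactly to $p|_k$. By Lemma 2, a winning FO strategy therefore yields both (a) and (b).

Conversely, use positional strategies from (a) for the finitely many $N<2k$, and use the table otherwise. The resulting uniform choice depends only on $p|_{2k}$. By Lemma 2 it defines an FO strategy, and this strategy wins on all finite universes.

A table consists of a fixed number of subsets of $\{0,\dots,k-1\}$ and finitely many further choices. So (a) and (b) are again sentences of the weak monadic second-order theory of $(\mathbb N,<)$. ∎

## C Proof of Theorem 3(2)

Describe a deterministic Turing machine on a blank two-way infinite tape by a local rule $\delta:\Sigma^3\to\Sigma$. Here $\Sigma$ contains the tape letters and the pairs of a control state and a letter, and the blank satisfies $\delta(\square,\square,\square)=\square$.

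The game has a constant $c$, static binary predicates $<$ and $S$, and unary predicates $L_a,L'_a$ for $a\in\Sigma$. The initial condition is the universal sentence stating the following.

- The relation $<$ is a strict linear order.
- If $S(x,y)$, then $x<y$ and no element lies between $x$ and $y$.
- The predicates $L_a$ label $c$ with the start symbol only, and all other elements with $\square$ only.
- All $L'_a$ are empty.

There is one node and one loop. It has unary inputs $B_a$ of $\mathcal B$ and performs $L'_a(y):=L_a(y)$ and $L_a(y):=B_a(y)$. The assertion says that $L_a$ is empty for every halting symbol $a$, and that for all $a,b,d\in\Sigma$,

$$\forall x,y,z.\ \big(S(x,y)\wedge S(y,z)\wedge L'_a(x)\wedge L'_b(y)\wedge L'_d(z)\big)\to L_{\delta(a,b,d)}(y).$$

Suppose the machine halts. Player $\mathcal A$ chooses $\mathbb Z$ with its order, its successor relation and $c=0$. As long as the assertion holds, the labels after $j$ steps include those of the $j$-th configuration. A halting symbol eventually appears, so the game is unsafe.

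Suppose the machine does not halt. Let $\mathcal B$ place exactly the labels that the displayed implications demand. This is an FO strategy.

In a model of $\mathsf{Init}$, each element has at most one $S$-successor and one $S$-predecessor, and $S$ has no cycles. So every component of $S$ is isomorphic to an interval of $\mathbb Z$. Place $c$ at $0$. By induction on $j$, any label in the component of $c$ after $j$ steps agrees with the $j$-th configuration, and any label in another component is $\square$. No halting symbol appears, and the strategy wins.

Thus both safety and FO-winnability are equivalent to non-halting. ∎
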